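\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convex three-balls with prescribed boundary metric]{Metrics with non-negative Ricci curvature on convex three-balls with prescribed boundary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a metric of non-negative Gauss curvature on the two-sphere. We prove that the metrics on the three-ball which have non-negative Ricci curvature and strictly convex boundary, and which induce $\gamma$ on the boundary, form a contractible space. The same holds when the boundary metric is left free. The curvature assumption on $\gamma$ cannot be dropped: there are metrics $\gamma$, arbitrarily close to the round one in the bi-Lipschitz sense, for which this space has arbitrarily many components.
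\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be the closed unit ball of $\mathbb{R}^3$ and $S=\partial M$. We write $\D$ for the space, with the smooth topology, of metrics on $M$ with non-negative Ricci curvature and strictly convex\footnote{That is, $\II>0$, where the second fundamental form $\II$ is signed so that it is positive for the Euclidean ball. This sign is opposite to the one in \cite{AMW}.} boundary. Ach\'e, Maximo, and Wu \cite{AMW} showed that $\D$ is path-connected and that its quotient by orientation-preserving diffeomorphisms is contractible. Their deformations give no control of the geometry of the boundary. Here we hold that geometry fixed. Given a metric $\gamma$ on $S$, let $\D_\gamma\subset\D$ consist of the metrics that induce $\gamma$; we call them \emph{fill-ins} of $\gamma$. Our main result is:

\begin{theorem}\label{thmmain}
For every smooth metric $\gamma$ on $S$ with non-negative Gauss curvature, the space $\D_\gamma$ is non-empty and contractible. The space $\D$ is contractible as well.
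\end{theorem}

We deduce it from the corresponding statement for positive Ricci curvature:

\begin{theorem}\label{thmpos}
Theorem \ref{thmmain} holds for the subspaces $\C_\gamma\subset\D_\gamma$ and $\C\subset\D$ of metrics with positive Ricci curvature.
\end{theorem}

If $\gamma$ has positive curvature, the solution of Weyl's embedding problem provides a flat fill-in. Theorem \ref{thmmain} then says that all fill-ins can be deformed to the flat one simultaneously, without changing the length of any curve in the boundary.

In low dimensions, spaces of metrics defined by positivity of curvature are often either empty or contractible. Rosenberg and Stolz \cite{RS} proved this for the two-sphere, and Carlotto and Wu \cite{CW} for the disc. In dimension three, after the work of Hamilton \cite{Ham82} and Marques \cite{Mar}, it was proved for positive scalar curvature on closed manifolds by Bamler and Kleiner \cite{BK}, and with mean-convex boundary by Carlotto and Li \cite{CL}. For scalar curvature, the effect of a positivity condition on the boundary metric is studied in \cite{Yam}.

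For Ricci curvature, Perelman's gluing theorem \cite{Per} was extended to families by Botvinnik, Walsh, and Wraith \cite{BWW}. Frerichs \cite{Fre}, following B\"ar and Hanke \cite{BH}, showed that convex, totally geodesic and doubling boundary conditions give weakly equivalent spaces. The contractibility of $\D$ is a short step from these results, the argument of \cite{AMW}, and Hatcher's theorem \cite{Hat}. The main point of Theorem \ref{thmmain} is the assertion about $\D_\gamma$, for which we know of no earlier result, even on path-connectedness.

In view of this history, one might expect $\D_\gamma$ to be empty or contractible for \emph{every} $\gamma$. We show that this is false, already at the level of components.

\begin{theorem}\label{thmdisc}
For every integer $k$ and every $\delta>0$ there is a smooth metric $\gamma$ on $S$, $(1+\delta)$-bi-Lipschitz to the unit sphere, such that $\D_\gamma$ has at least $k$ path components.
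\end{theorem}

Let us describe the proofs. By attaching long collars, we can move the boundary metric along suitable paths of non-negatively curved metrics. It therefore suffices to contract a family of fill-ins while keeping the boundary positively curved. As in \cite{AMW}, we double the ball and run Ricci flow, but the flow need not preserve the sign of the curvature of the boundary. To get around this, we first hide the given metrics in two tiny caps of a positively curved sphere. When $\Ric\ge0$, the least sectional curvature is a supersolution of the heat equation, and the negative curvature in the caps disappears before it can affect the equator.

For Theorem \ref{thmdisc}, we insert small regions of negative curvature, at many scales, into a metric with dihedral symmetry. These force every fill-in to have small volume. We then show that a fill-in of small volume folds the boundary onto itself along one of the mirrors, and that the mirror cannot change along a path of fill-ins.

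Theorem \ref{thmpos} is proved in Section \ref{sec:pos}, Theorem \ref{thmmain} in Section \ref{sec:nonneg}, and Theorem \ref{thmdisc} in Section \ref{sec:disc}. Three computational lemmas are proved in the Appendix.

\section{Proof of Theorem \ref{thmpos}}\label{sec:pos}

The spaces $\C$ and $\C_\gamma$ are open subsets of closed affine subspaces of a Fr\'echet space. By \cite{Pal}, it is enough to show that they are non-empty and that every map from a sphere $S^n$, $n\geq0$, into them is null-homotopic.

Let $\W$ be the space of metrics on $M$ with $\Ric>0$ and $\II\ge0$, and let $\W^+\subset\W$ consist of those whose boundary has Gauss curvature $K>0$. For $g$ in a compact subset of $\W$ and all small $s>0$,
\begin{equation}\label{eq:push}
e^{2s(|x|^2-1)}g\in\C,
\end{equation}
and this metric has the same boundary metric as $g$. Hence a null-homotopy in $\W$ of a family in $\C$ can be pushed into $\C$ without changing any boundary metric.

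By the theorems of Smale and Hatcher \cite{Sma,Hat}, diffeomorphisms of $S$ extend to $M$, the group $\Diff(M\ \mathrm{rel}\ S)$ is contractible, and $\Diff(M)\simeq O(3)$. Attaching collars to a family of metrics produces a bundle of balls whose boundaries are identified with $S$. Any trivialization of such a bundle over a subcomplex therefore extends, and we regard the result as a family of metrics on $M$ without further comment. Families depend continuously on a parameter $\xi$ in a finite complex.

The proof has three steps.
\begin{itemize}
\item[(A)] The boundary metric can be moved along suitable paths.
\item[(B)] Spheres in $\C$ contract in $\W$; if $K_\gamma>0$, spheres in $\C_\gamma$ contract in $\W^+$.
\item[(C)] The contraction can be moved back into $\C_\gamma$.
\end{itemize}

\subsection{A: moving the boundary metric}
We use the following form of Perelman's gluing construction; compare \cite{Per,BWW,Fre}. A proof is in the Appendix.

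\begin{lemma}\label{lem:bend}
Let $g_\xi$ be a family in $\C$, written near $S$ as $dr^2+h_{\xi,r}$, where $r$ is the distance to $S$. Let $\hat g_\xi=dr^2+\hat h_{\xi,r}$ be a family of metrics with $\Ric>0$, defined near $S$, with $\hat h_{\xi,0}=h_{\xi,0}$ and $0\le\widehat\II<\II$. Then $g_\xi$ is homotopic in $\W$, with fixed boundary metric, to a family equal to $\hat g_\xi$ near $S$. The second fundamental forms along the homotopy are convex combinations of $\II$ and $\widehat\II$.
\end{lemma}

Consider a family of paths $\sigma_{\xi,s}$ of metrics on $S$, smooth in $s$ on a neighborhood of $[0,1]$. We call it \emph{admissible} if, for some constant $C$,
\begin{equation}\label{eq:adm}
\|\partial_s\sigma_{\xi,s}\|_{C^1}^2\le C\min_S K(\sigma_{\xi,s})\qquad\text{for all $\xi$ and all $s\in[0,1]$.}
\end{equation}
The next lemma, also proved in the Appendix, is a variant of the slowly varying necks of \cite{Per} and \cite{CN}.

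\begin{lemma}\label{lem:collar}
Let $\sigma_{\xi,s}$ be admissible. There is $\delta>0$ such that, for every $\eps>0$, the metrics
\[
dr^2+\eps^2r^{2/3}\sigma_{\xi,\delta\log r}\qquad\text{on }[1,e^{1/\delta}]\times S
\]
have $\Ric>0$, and the principal curvatures of $\{r\}\times S$ lie in $(0,1/r)$.
\end{lemma}

\begin{proposition}\label{prop:move}
Let $\sigma_{\xi,s}$ be admissible and let $g_\xi\in\C$ induce $\sigma_{\xi,0}$. Then $g_\xi$ is homotopic in $\C$ to a family inducing $\sigma_{\xi,1}$. If the path $\sigma_{\xi,\cdot}$ is constant for some $\xi$, the boundary metric is constant along the homotopy for that $\xi$.
\end{proposition}

\begin{proof}
Take $\eps$ so small that the principal curvatures of $S$ in $\eps^2g_\xi$ exceed $1$. By Lemma \ref{lem:bend} we may assume that, near $S$, the metric $\eps^2g_\xi$ agrees with the collar metric of Lemma \ref{lem:collar}, continued to $r$ slightly less than $1$. Attach the part $[1,R]\times S$ of the collar and divide the metric by $\eps^2R^{2/3}$. The result lies in $\C$ and induces $\sigma_{\xi,\delta\log R}$. Now let $R$ run from $1$ to $e^{1/\delta}$.
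\end{proof}

\subsection{B: contracting through positively curved boundaries}

\begin{proposition}\label{prop:flow}
{\rm(a)} Every map $S^n\to\C$ is null-homotopic in $\W$.

{\rm(b)} If $K_\gamma>0$, every map $S^n\to\C_\gamma$ is null-homotopic in $\W^+$.
\end{proposition}

\begin{proof}
(a) This is the argument of \cite{AMW}, applied to a family. For large $C$, the metric $dr^2+(1-Cr^2)h_{\xi,0}$ has $\Ric>0$ near $r=0$. By Lemma \ref{lem:bend} we may assume that $g_\xi$ has this form near $S$, so that its double is smooth.

By Hamilton's theorem \cite{Ham82}, the normalized Ricci flow of the double has $\Ric>0$ and converges exponentially to a round metric. The estimates are uniform on compact families, so the limit is continuous in $\xi$. The flow preserves the reflection, and hence $S$ stays totally geodesic. Restricting to $M$ and rescaling, we obtain a homotopy in $\W$ to a family of metrics isometric to the unit hemisphere. Such metrics form the space $\Diff(M)/O(3)$, which is weakly contractible.

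If the doubles have positive sectional curvature, this persists under the flow \cite{Ham82}. The whole null-homotopy of the restrictions then lies in $\W^+$.

(b) Choose $\eps>0$ with $K_\gamma>4\eps^2$ and $\II(g_\xi)>2\eps\gamma$ for all $\xi$. The curvature operator of $du^2+\phi(u)^2\gamma$ has the eigenvalues $-\phi''/\phi$ and $(K_\gamma-\phi'^2)/\phi^2$. By Lemma \ref{lem:bend} we may assume that $g_\xi$ has this form near $S$, with $u=-r$ and $\phi=1+2\eps u-u^2$. This family stays fixed from now on.

Let $\lambda$ be large. Extend $\phi$ to $[0,L]$ so that $\phi''<0$ and
\[
\phi(u)=a\cos\frac{L-u}{\lambda}\quad\text{on }[1,L],
\]
where $a>0$ and $L\in(1,1+\pi\lambda/2)$ are determined by $\phi(1)=1+\frac32\eps$ and $\phi'(1)=\eps$. This is possible since $\eps<\frac32\eps<2\eps$. As $\lambda\to\infty$, we have $a/\lambda\to\eps$ and $L/\lambda\to\pi/2$.

The collar $[0,L]\times S$ has positive sectional curvature. On $[1,L]\times S$ the sectional curvature is at least $\lambda^{-2}$, because $\phi'^2+\phi^2/\lambda^2=a^2/\lambda^2<K_\gamma$. Attaching the collar gradually and then multiplying the metric by $\lambda^{-2}$ is a homotopy in $\W^+$. Let $G_\xi$ be the double of the result, which is smooth.

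The metrics $G_\xi$ have $\Ric>0$, bounded diameter, and volume bounded below, uniformly in $\xi$ and $\lambda$. Let $\kappa_1\le\kappa_2\le\kappa_3$ be the principal sectional curvatures, and put $w=(1-\kappa_1)_+$. Then $w$ is supported in the two copies of $M\cup([0,1]\times S)$. These have volume $O(\lambda^{-3})$, their distance from the equator is at least $1$, and on them $w=O(\lambda^2)$. Thus
\begin{equation}\label{eq:L1}
\int w\,d\vol_{G_\xi}\le C/\lambda .
\end{equation}

Run Ricci flow from $G_\xi$. By Simon's theorem \cite{Sim}, there are $T\in(0,1]$ and $A$, depending only on a lower bound for the initial volume of unit balls, with the following properties. The flow exists on $[0,T]$, it satisfies $|\mathrm{Rm}|\le A/t$, and its unit balls have volume at least $1/A$. Since $\Ric>0$, balls of radius $\sqrt t$ at time $t$ have volume at least $t^{3/2}/A$. Under these two bounds, Bamler, Cabezas-Rivas, and Wilking \cite[Proposition 3.1]{BCW} proved that the fundamental solution $P$ of $\partial_t-\Delta-\mathrm{scal}$ satisfies
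\[
P(x,t;y,0)\le C(A)\,t^{-3/2}\exp\Big(-\frac{d_0(x,y)^2}{C(A)\,t}\Big).
\]
Hamilton's evolution equation \cite{Ham86} gives, in the barrier sense,
\[
(\partial_t-\Delta)\kappa_1\ge2(\kappa_1^2+\kappa_2\kappa_3).
\]
The right side is non-negative, since $\Ric>0$ implies $\kappa_2>0$. So $w$ is a subsolution of the heat equation. As $\mathrm{scal}>0$, the maximum principle yields
\[
w(x,t)\le\int P(x,t;y,0)\,w(y,0)\,d\vol_{G_\xi}(y).
\]
By \eqref{eq:L1}, we obtain $w\le C'/\lambda$ everywhere at time $T$, and also on the equator at all times $t\le T$. Here $C'$ is independent of $\xi$ and $\lambda$.

Fix $\lambda>C'$. The equator is totally geodesic, so it has $K>0$ for $t\le T$. At time $T$ the doubles have positive sectional curvature, and we finish as in (a).
\end{proof}

\subsection{C: returning to the prescribed boundary metric}
Proposition \ref{prop:flow}(a) and \eqref{eq:push} show that $\C$ is contractible.

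Now let $K_\gamma\ge0$. By uniformization, $\gamma=e^{2u}\gamma_1$ with $\gamma_1$ of curvature $1$. Put $\gamma_t=e^{-2tu}\gamma$. Then
\[
K(\gamma_t)\,dA_{\gamma_t}=(1-t)K_\gamma\,dA_\gamma+t\,dA_{\gamma_1},
\]
so $K(\gamma_t)\ge ct$ on $[0,1]$ for some $c>0$. Consequently the paths
\begin{equation}\label{eq:paths}
s\longmapsto\gamma_{t(1-s)^2},\qquad t\in[0,1],
\end{equation}
form an admissible family. Applying Proposition \ref{prop:move} to a spherical cap with boundary metric $\gamma_1$ shows that $\C_\gamma\ne\emptyset$.

Let $g_\xi$, $\xi\in S^n$, be a family in $\C_\gamma$, and extend $u$ smoothly to $M$. There is $t_0\in(0,1]$ such that $e^{-2tu}g_\xi\in\C_{\gamma_t}$ for all $t\le t_0$. Apply Proposition \ref{prop:flow}(b) to $\gamma_{t_0}$ and use \eqref{eq:push}. This extends $g_\xi$ to a family in $\C$ over the disc $|\xi|\le1$, whose boundary metrics $\sigma_\xi$ satisfy
\[
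K(\sigma_\xi)>0\ \text{ for }|\xi|\le\tfrac12,\qquad \sigma_\xi=\gamma_{t(\xi)}\ \text{ for }|\xi|\ge\tfrac12,
\]
where $t(\xi)=t_0\min\{1,2-2|\xi|\}$.

The space of positively curved metrics on $S$ is contractible \cite{RS}. So for $|\xi|\le\frac12$ we can join $\sigma_\xi$ to $\gamma_{t_0}$ by a family of paths of such metrics, constant when $|\xi|=\frac12$. After mollifying in $s$, these paths are smooth. Use constant paths for $|\xi|\ge\frac12$. The resulting family is admissible by compactness, so Proposition \ref{prop:move} changes the boundary metrics to $\gamma_{t(\xi)}$ for all $\xi$. A second application, with the paths \eqref{eq:paths}, changes them all to $\gamma$.

For $|\xi|=1$ all the paths used are constant. Hence the original family is homotopic in $\C_\gamma$ to one that extends over the disc. This proves Theorem \ref{thmpos}. \qed

\section{Proof of Theorem \ref{thmmain}}\label{sec:nonneg}

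We show that the inclusions $\C\subset\D$ and $\C_\gamma\subset\D_\gamma$ are homotopy equivalences. As in \cite{Ehr} and \cite{AMW}, we use a conformal change, but we choose it to be global and trivial on $S$. Let $\nu$ be the outward unit normal. For a smooth function $f$ vanishing on $S$, the metric $e^{-2f}g$ has the same boundary metric $\gamma$ as $g$, and
\begin{align*}
\Ric(e^{-2f}g)&=\Ric(g)+\nabla^2f+df\otimes df+(\Delta f-|df|^2)g,\\
\II(e^{-2f}g)&=\II(g)-(\partial_\nu f)\gamma .
\end{align*}
For $g\in\D$, let $F(g)$ be the set of such $f$ that satisfy
\[
\nabla^2f+(\Delta f-|df|^2)g>0\quad\text{on }M,\qquad \II(g)>(\partial_\nu f)\gamma\quad\text{on }S.
\]
This set is convex. If $f\in F(g)$ and $0<t\le1$, then $tf\in F(g)$, and so $e^{-2tf}g\in\C$.

To see that $F(g)\neq\emptyset$, put $w=|x|^2$ and $f_0=e^{Cw}-e^C$. Then
\[
\nabla^2f_0+(\Delta f_0)g=Ce^{Cw}\big[\nabla^2w+(\Delta w)g+C(dw\otimes dw+|dw|^2g)\big].
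\]
Near the origin $\nabla^2w>0$, and elsewhere $dw\ne0$. So this tensor is positive for large $C$, and then $sf_0\in F(g)$ for small $s>0$.

For fixed $f$, the condition $f\in F(g)$ is open in $g$. A partition of unity on the metrizable space $\D$ therefore gives a continuous choice $f_g\in F(g)$. The homotopy $(g,t)\mapsto e^{-2tf_g}g$ starts at the identity, preserves the boundary metric, and takes values in $\C$ for $t>0$. Thus Theorem \ref{thmmain} follows from Theorem \ref{thmpos}. \qed

\section{Disconnected spaces of fill-ins and Theorem \ref{thmdisc}}\label{sec:disc}

\subsection{Two estimates}
Let $g\in\D$. By strict convexity, any two points are joined by a minimizing geodesic that meets $S$ at most at its ends, and does so transversally. In particular, the Bishop--Gromov inequality holds for the balls $B_r(x)$ of $(M,g)$.

Let $c:[0,l]\to M$ be such a geodesic with $c(l)\in S$, and let $E_1,E_2$ be parallel orthonormal fields normal to $c$. Take $\chi\equiv1$ if $c(0)\in S$, and $\chi(s)=s/l$ otherwise. By transversality there are variations of $c$ in $M$ whose fields have normal component $\chi E_j$, in which an end on $S$ moves along a geodesic of $S$ and an interior end is fixed. In the second variation formula, the boundary terms are non-positive by convexity. As $\Ric\ge0$, the lengths $L_j$ satisfy
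\begin{equation}\label{eq:second}
L_1''(0)+L_2''(0)\le2\int_0^l\chi'^2 .
\end{equation}

We also need a bound for the area of the boundary. Bru\`e, Naber, and Semola \cite[Theorem 1.4]{BNS} proved one whose constant depends on a lower volume bound. Our fill-ins collapse, so we prove the following version in the Appendix.

\begin{lemma}\label{lem:area}
Let $g\in\D$, $x\in S$ and $r>0$. Let $A$ be the area of $S\cap B_{2r}(x)$, and let $a$ be the maximum of the distance to $S$ on $\overline{B_r(x)}$. Then
\[
A\le1728\pi(2r)^2\qquad\text{and}\qquad aA^2\le1728\pi(2r)^2\vol B_r(x).
\]
\end{lemma}

\subsection{Thin fill-ins are folded}
It suffices to prove Theorem \ref{thmdisc} when $k$ is a prime with $2k>1728$. Let $\Gamma\subset O(3)$ be the dihedral group of order $2k$ that fixes $x_3$ and preserves $\operatorname{Re}(x_1+ix_2)^k$. It contains $k$ reflections. They are all conjugate, and any two of them generate $\Gamma$. Let $p,q\in S$ be the poles and $S^*=S\setminus\{p,q\}$.

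Consider the convex surface with support function
\[
1+\eps_0\big(5x_3^3-3x_3+\operatorname{Re}(x_1+ix_2)^k\big),
\]
where $\eps_0>0$ is small. Let $\gamma_\infty$ be its metric, transferred to $S$ by the Gauss map. It is real-analytic, positively curved, and as close to the round metric as we wish. Its isometry group is $\Gamma$. Indeed, by Cohn-Vossen's rigidity theorem every isometry comes from a Euclidean motion, and such a motion must preserve separately the spherical harmonics of degrees $3$ and $k$ above.

For a reflection $\tau\in\Gamma$ and a metric $g$ on $M$, put
\[
m_\tau(g)=\max_{x\in S}d_g(x,\tau x).
\]

\begin{proposition}\label{prop:fold}
Let $\gamma_i\to\gamma_\infty$ smoothly on compact subsets of $S^*$, and let $d_{\gamma_i}\to d_{\gamma_\infty}$ uniformly. Let $g_i\in\D_{\gamma_i}$ satisfy $\vol_{g_i}B_1(p)\to0$. Then, along a subsequence, $m_\tau(g_i)$ converges for each reflection $\tau\in\Gamma$, and the limit is zero for exactly one $\tau$.
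\end{proposition}

\begin{proof}
Let $Z_i\le d_{\gamma_i}$ be the restriction of $d_{g_i}$ to $S\times S$. Along a subsequence, $Z_i$ converges uniformly to a pseudometric $Z\le d_{\gamma_\infty}$. Write $x\sim y$ if $Z(x,y)=0$, and put
\[
\Z=\{(x,y)\in S^*\times S^*:\ x\sim y,\ x\ne y\}.
\]

\emph{Step 1: each class has at most $1728$ points.} Let $x_1,\dots,x_m$ be distinct equivalent points. For small $R$, the $\gamma_\infty$-discs of radius $R$ about them are disjoint, and they lie in a $g_i$-ball of radius $R+o(1)$ about $x_1$. By Lemma \ref{lem:area} and Fatou's lemma, their total $\gamma_\infty$-area is at most $1728\pi R^2$. Now let $R\to0$.

Since generic orbits of $\Gamma$ have $2k>1728$ points, it follows that $Z(x,\tau x)\equiv0$ for at most one reflection $\tau$.

\emph{Step 2: $\Z$ is non-empty.} By Bishop--Gromov, $\vol_{g_i}B_1(x)\to0$ uniformly in $x\in S$, while the area of $S\cap B_2(x)$ is bounded below. The second inequality of Lemma \ref{lem:area} then shows that the inradius of $(M,g_i)$ tends to zero.

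Suppose that every point of some open disc $U\subset S$ is equivalent only to itself. Let $\varphi$ be a map of degree one from $S$ to the unit sphere of $\mathbb{R}^3$, constant outside $U$. It is constant on classes, so there is $\delta>0$ such that $Z(x,y)<\delta$ implies $|\varphi(x)-\varphi(y)|<\frac12$. For large $i$, cover $M$ by $g_i$-balls of radius $\delta/4$ centered at points $x_j\in S$, and take a subordinate partition of unity $\chi_j$. The map $\Psi=\sum\chi_j\varphi(x_j)$ vanishes nowhere, and $|\Psi-\varphi|<\frac12$ on $S$. So $\Psi/|\Psi|$ extends a map of degree one over the ball, which is impossible.

Hence the points with a non-trivial class are dense. The classes of $p$ and $q$ are finite, so $\Z\ne\emptyset$.

\emph{Step 3: a maximum principle.} Suppose that $\Phi$ is smooth near $(x,y)\in\Z$ and that $\Phi|_\Z$ has a local maximum there. We claim that there is an orientation-reversing linear isometry $T:T_xS\to T_yS$ such that
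\begin{equation}\label{eq:max}
\sum_{j=1}^2\nabla^2\Phi\big((e_j,Te_j),(e_j,Te_j)\big)\le0 .
\end{equation}
Here $e_1,e_2$ is an orthonormal basis, and everything refers to $\gamma_\infty$.

Subtracting the fourth power of the distance to $(x,y)$, we may assume that the maximum is strict on a compact neighborhood $Q$. The minimum points of $Z-\eps\Phi$ on $Q$ then tend to $(x,y)$ as $\eps\to0$. So, if $\eps_i\to0$ slowly enough, $Z_i-\eps_i\Phi$ has local minima at points $(x_i,y_i)\to(x,y)$.

Join $x_i$ to $y_i$ by a minimizing $g_i$-geodesic $c$. By the first variation formula, the parts of $c'$ tangent to $S$ at the two ends are $O(\eps_i)$. Thus $c'$ is nearly $-\nu$ at $x_i$ and nearly $\nu$ at $y_i$. Let $X_j$ and $Y_j$ be the velocities of the two ends in the variations of \eqref{eq:second}, with $\chi\equiv1$. Then
\[
\eps_i\sum_j\nabla^2\Phi\big((X_j,Y_j),(X_j,Y_j)\big)\le L_1''(0)+L_2''(0)\le0,
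\]
the Hessian being taken for $\gamma_i$. The pairs $(X_1,X_2)$ and $(Y_1,Y_2)$ subconverge to orthonormal bases. These have opposite orientations, because parallel transport preserves the orientation of $M$. This proves \eqref{eq:max}.

If $\Phi=\Phi_1(x)+\Phi_2(y)$, then \eqref{eq:max} reads $\Delta\Phi_1(x)+\Delta\Phi_2(y)\le0$.

\emph{Step 4: $\Z$ is locally the graph of a reflection.} The argument is modeled on the theorems of Hartogs and Oka on pseudoconcave sets. Fix $(x_0,y_0)\in\Z$. By Step 1, there are isothermal coordinate discs $(U,z)$ about $x_0$ and $(V,w)$ about $y_0$, with disjoint closures in $S^*$, such that $y_0$ is the only point of $V$ equivalent to $x_0$ and no point of $U$ is equivalent to a point of $\partial V$.

The set $U_0$ of points of $U$ that are equivalent to a point of $V$ is non-empty and closed in $U$. If $U_0\neq U$, there is $z_1\in U\setminus U_0$ that has a nearest point in $U_0$. The strictly subharmonic function $|z-z_1|^{-2}$ then has a local maximum on $\Z$, contrary to Step 3. So $U_0=U$.

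This argument applies at every point of $\Z$, with $V$ arbitrarily small. Hence the number $N(x)$ of points of $V$ equivalent to $x\in U$ is lower semicontinuous. Let $n=\max N$. The set $\{N=n\}$ is open, and locally over it $\Z\cap(U\times V)$ consists of $n$ disjoint graphs of continuous functions $w=f(z)$.

Apply Step 3 to $\pm\operatorname{Re}w+\psi(z)$ and $\pm\operatorname{Im}w+\psi(z)$, with $\psi$ an arbitrary test function. This shows that the components of $f$ are harmonic in the viscosity sense, so $f$ is smooth. Next apply Step 3 to $\Phi=|w-f(z)|^2$, which vanishes on the graph. Inequality \eqref{eq:max} becomes $\sum_j|Te_j-df(e_j)|^2\le0$, so $f$ is an orientation-reversing local isometry. A local isometry of a complete, simply connected, real-analytic manifold extends to a global one \cite[Chapter VI]{KN}. Therefore $f$ is the restriction of a reflection in $\Gamma$.

Over a component $U'$ of $\{N=n\}$, the graphs thus belong to fixed distinct reflections $\tau_1,\dots,\tau_n$. If $x\in U\cap\overline{U'}$, the points $\tau_jx$ lie in $V$ and are equivalent to $x$. They are distinct, since $x$ is not a pole. So $N(x)=n$, and $U'$ is closed in $U$. Hence $U'=U$ and $n=N(x_0)=1$.

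\emph{Step 5.} By Steps 2 and 4, there is a reflection $\tau$ for which
\[
\{x\in S\setminus\operatorname{Fix}\tau:\ x\sim\tau x\}
\]
is non-empty. This set is closed in $S\setminus\operatorname{Fix}\tau$. It is open by Step 4, because distinct reflections agree only at the poles. It is also invariant under $\tau$, which exchanges the two components of $S\setminus\operatorname{Fix}\tau$. Hence $Z(x,\tau x)\equiv0$.
\end{proof}

\subsection{Boundary metrics with only thin fill-ins}

\begin{proposition}\label{prop:thin}
There are smooth $\Gamma$-invariant metrics $\gamma_i$ on $S$ such that:
\begin{itemize}
\item[(i)] $\gamma_i\to\gamma_\infty$ as in Proposition \ref{prop:fold}, and $\gamma_i$ is $(1+o(1))$-bi-Lipschitz to $\gamma_\infty$;
\item[(ii)] $\D_{\gamma_i}\ne\emptyset$;
\item[(iii)] $\sup\{\vol_gB_1(p):g\in\D_{\gamma_i}\}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a conformal coordinate $z:S\to\mathbb{C}\cup\{\infty\}$ with $z(p)=0$, in which $\Gamma$ is generated by $z\mapsto\bar z$ and $z\mapsto e^{2\pi i/k}z$. Write $\gamma_\infty=e^{2u_0}|dz|^2$. Fix a smooth $\Gamma$-invariant function $b_0\not\equiv0$ whose support is a compact subset of $\{1<|z|<2\}$ disjoint from the mirrors. Define
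\[
v=\frac\alpha2\log\frac{1+|z|^2}{\lambda^2+|z|^2},\qquad b(z)=\sum_{j=1}^Nb_0(2^jz/\mu),
\]
\[
\gamma^0=e^{2v}\gamma_\infty,\qquad\gamma=e^{2\eta b}\gamma^0 .
\]
The parameters $\alpha,\eta,\mu,\lambda\in(0,1)$ are small, with $\eta,\mu\le\alpha$. They are chosen in the order $\alpha,\eta,\mu,N,\lambda$. The Euclidean Laplacian of $v$ is at most $2\alpha(1+|z|^2)^{-2}$. So for small $\alpha$ the metric $\gamma^0$ has positive curvature, whatever the value of $\lambda$.

\smallskip
\noindent\emph{Convergence.} As $\alpha\to0$, we have $\gamma\to\gamma_\infty$ smoothly away from $p$, uniformly in the other parameters. Moreover $|z||\nabla v|\le\alpha$ and $0\le(e^{2v}-1)|z|^2\le\alpha$. Hence $\Theta(z)=e^{v(z)}z$ is a diffeomorphism of $S$ that tends uniformly to the identity, and $\Theta^*\gamma_\infty=(1+o(1))\gamma$. This gives (i) for any sequence with $\alpha\to0$.

\smallskip
\noindent\emph{Existence of a fill-in.} Let $H=\{\operatorname{Im}z\ge0\}\cup\{\infty\}$. Its boundary is a geodesic, near which $\gamma=\gamma^0$. Let $y$ be the $\gamma^0$-distance to $\partial H$ and $f=\tanh y$. We shall find a smooth function $h$ on $H$, equal to $f$ near $\partial H$, such that
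\begin{equation}\label{eq:h}
h>0\quad\text{and}\quad\nabla_\gamma^2h<\min\{K_\gamma,0\}\,h\,\gamma\qquad\text{in the interior of }H.
\end{equation}

Given $h$, consider $\gamma+h^2d\psi^2$ on $H\times(\mathbb{R}/2\pi\mathbb{Z})$, with the circles over $\partial H$ collapsed. This is a smooth metric on the three-sphere, since $\tanh$ is odd with derivative $1$ at $0$ and $\gamma$ is even in $y$. Its Ricci tensor is $K_\gamma\gamma-h^{-1}\nabla^2h$ on $TH$ and $-h^{-1}\Delta h$ in the circle direction. It is positive by \eqref{eq:h}. This remains true over $\partial H$, where $-h^{-1}\nabla^2h$ has the limiting eigenvalues $2$ and $K_\gamma>0$. The half $0\le\psi\le\pi$ is a ball whose boundary is totally geodesic and isometric to the double of $(H,\gamma)$, which is $(S,\gamma)$. By \eqref{eq:push}, $\D_\gamma\ne\emptyset$.

To construct $h$, note that $\zeta=z^{1-\alpha}$ maps $H\setminus\{\infty\}$ onto a closed sector of angle less than $\pi$. Take independent real linear functions $\ell_1,\ell_2$ that are positive on this sector away from its vertex, and put
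\[
h_*=\sqrt{\ell_1(\zeta)}+\sqrt{\ell_2(\zeta)} .
\]
Then $h_*$ is comparable to $|\zeta|^{1/2}$. In the flat metric $|d\zeta|^2$ it satisfies $|\nabla h_*|\le C|\zeta|^{-1/2}$ and $\nabla^2h_*\le-c|\zeta|^{-3/2}|d\zeta|^2$. Here and below, $c$ and $C$ depend only on $\alpha$.

For small $\beta>0$, consider the region $\mathcal{A}=H\cap\{\lambda/\beta\le|z|\le\beta\}$. There we have $\gamma^0=e^{2w}|d\zeta|^2$ with $|\zeta||\nabla w|\le C\beta$. Also $|\zeta||\nabla b|+|\zeta|^2|\nabla^2b|\le C$, and so $K_\gamma\gamma\ge-C\eta|\zeta|^{-2}|d\zeta|^2$. We can therefore fix $\beta$ and $\eta$, depending only on $\alpha$, such that on $\mathcal{A}$ the function $h_*$ is strictly concave for $\gamma^0$ and satisfies the inequalities in \eqref{eq:h}.

Now make three choices.
\begin{itemize}
\item Take $\mu$ so small that, for some constant $m$, we have $h_*<m$ on $\{|z|\le\mu\}$ and $h_*>2m$ on $\{|z|=\beta\}$.
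\item Given $N$, take $\eps>0$ with $\eps h_*<f$ on $H\cap\supp b$. It can be chosen independently of $\lambda$, since $\gamma^0\ge\gamma_\infty$.
\item Take $\lambda$ so small that $H\cap\supp b$ lies in the interior of $\mathcal{A}$ and $f<\eps h_*$ on $\{|z|=\lambda/\beta\}$. This is possible because $f\le C|\zeta|$.
\end{itemize}
Define
\[
h_0=\begin{cases}\min\{f,\ \eps m(1+f),\ \eps h_*\}&\text{on }\mathcal{A},\\ \min\{f,\ \eps m(1+f)\}&\text{on }H\setminus\mathcal{A}.\end{cases}
\]
The two formulas agree near the circular sides of $\mathcal{A}$. Since $\gamma^0$ has positive curvature and $\partial H$ is a geodesic, Hessian comparison shows that $f$ is strictly concave for $\gamma^0$ in the interior of $H$. Hence so is $h_0$. Moreover, $h_0=f$ near $\partial H$ and $h_0=\eps h_*$ near $H\cap\supp b$.

The smoothing procedure of Greene and Wu \cite{GW} preserves strict concavity, and it converges in $C^2$ where the function is already smooth. With a cutoff, it gives a smooth positive function $h$ on the interior of $H$, strictly concave for $\gamma^0$ and equal to $h_0$ near $\partial H$ and near $H\cap\supp b$. Outside $\supp b$ we have $\gamma=\gamma^0$ and $K_\gamma>0$. So $h$ satisfies \eqref{eq:h} everywhere.

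\smallskip
\noindent\emph{All fill-ins are thin.} The Laplacian of $b_0$ is positive somewhere. So the metric $e^{2\eta b_0}|z|^{-2\alpha}|dz|^2$ on $\{1<|z|<2\}$ has negative curvature somewhere, and it contains a geodesic disc whose area exceeds that of a Euclidean disc of the same radius. Up to scaling, $\gamma$ is uniformly close to this metric on each annulus $\{1<2^j|z|/\mu<2\}$, $j\le N$, once $\mu$ and $2^N\lambda/\mu$ are small.

Decreasing $\mu$ and $\lambda$, we thus find $\theta,c_1,C_1>0$, independent of $N$, and points $x_1,\dots,x_N\in S$ with the following property. If $r_j=c_12^{-(1-\alpha)j}$, then $d_\gamma(p,x_j)\le C_1r_j$, and the closed $\gamma$-disc $E_j$ of radius $r_j$ about $x_j$ satisfies
\begin{equation}\label{eq:excess}
\operatorname{area}E_j\ge(\pi+\theta)r_j^2 .
\end{equation}
Fix $\alpha,\eta,\mu$, and let $\gamma^{(N)}$ be the metric obtained for each $N$. We claim that the supremum of $\vol_gB_1(p)$ over its fill-ins tends to zero as $N\to\infty$. Letting $\alpha_i\to0$ and taking $N_i$ large then proves the proposition.

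Suppose instead that, for infinitely many $N$, some fill-in $g_N$ has $\vol B_1(p)\ge v_0>0$. The ratio $r^{-3}\vol B_r(p)$ is monotone, and it lies in $[v_0,4\pi/3]$ for $r\le1$. By the pigeonhole principle there are $j=j(N)$ and $L_N\to\infty$, with $L_Nr_j\le1$, such that the oscillation of this ratio on $[r_j/L_N,L_Nr_j]$ tends to zero.

A subsequence of $(M,r_j^{-2}g_N,p)$ converges to a non-collapsed $\mathrm{RCD}(0,3)$ space $X$, with convergence of volumes \cite{DG18}. The volume ratio of $X$ at the base point is constant. Hence $X$ is the metric cone over a non-collapsed $\mathrm{RCD}(1,2)$ space $Y$ \cite{DG16,Ket}, which is an Alexandrov surface of curvature at least $1$ \cite{LS}. We use two theorems of Bru\`e, Naber, and Semola on non-collapsed limits of manifolds with convex boundary and Ricci curvature bounded below \cite[Theorems 1.7 and 1.8]{BNS}:
\begin{itemize}
\item limits of boundary points lie in $\partial X$;
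\item the area measures of the boundaries converge weakly to $\mathcal{H}^2|_{\partial X}$.
\end{itemize}

In particular $\partial Y\ne\emptyset$. It is a circle of length at most $2\pi$ \cite[Section 3.3]{Pet}. So $\partial X$, with its intrinsic metric, is a flat cone of angle at most $2\pi$, and its closed unit discs have area at most $\pi$.

The rescaled discs $E_j$ subconverge to a compact set $E\subset\partial X$. Each point of $E$ is joined to the limit of the centers by a curve in $\partial X$ of length at most $1$. Thus $\mathcal{H}^2(E)\le\pi$. But \eqref{eq:excess} and weak convergence give $\mathcal{H}^2(E)\ge\pi+\theta$. This contradiction proves the claim.
\end{proof}

\subsection{Conclusion of the proof}
Let $\gamma_i$ be as in Proposition \ref{prop:thin}. Proposition \ref{prop:fold} applies to any choice of fill-ins along any subsequence. Arguing by contradiction, we obtain two facts.
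\begin{itemize}
\item There is $\delta_0>0$ such that, for large $i$, each $g\in\D_{\gamma_i}$ has $m_\tau(g)<\delta_0$ for at most one reflection $\tau$.
\item For large $i$, each $g\in\D_{\gamma_i}$ has $m_\tau(g)<\delta_0$ for at least one reflection $\tau$.
\end{itemize}
So $\D_{\gamma_i}$ is the disjoint union of the $k$ open sets $\{m_\tau<\delta_0\}$. The group $\Gamma$ acts linearly on $M$, preserves $\D_{\gamma_i}$, and permutes these sets transitively. Since $\D_{\gamma_i}\ne\emptyset$, all of them are non-empty. Finally, $\gamma_i$ is $(1+\delta)$-bi-Lipschitz to the unit sphere if $\eps_0$ is small and $i$ is large. This proves Theorem \ref{thmdisc}. \qed

\section{Appendix}

Consider a metric $dr^2+h_r$ on $I\times S$. Let a prime denote $\partial_r$, and let $B=\frac12h^{-1}h'$ be the shape operator. Then
\begin{equation}\label{eq:ricci}
\begin{gathered}
\Ric(\partial_r,\partial_r)=-\tr B'-|B|^2,\qquad \Ric(\partial_r,\cdot)|_{TS}=\operatorname{div}B-d\tr B,\\
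\Ric|_{TS}=K(h_r)\operatorname{id}-B'-(\tr B)B,
\end{gathered}
\end{equation}
where the last expression is written as an endomorphism.

\subsection{Proof of Lemma \ref{lem:bend}}
We omit $\xi$; all constants are uniform by compactness. Write $\hat h_r-h_r=rP_r$. Then $P_0=2(\II-\widehat\II)>0$, so $P_r>0$ for small $r$. For a function $\psi(r)$, put
\[
g^\psi=dr^2+h_r+\psi(r)P_r .
\]
By \eqref{eq:ricci},
\[
\Ric(g^\psi)=-\tfrac12\psi''\big(P_r+(\tr P_r)\,dr^2\big)+\mathcal{R}(r,\psi,\psi').
\]
Here the trace is taken for $g^\psi$, and the tensor $\mathcal{R}$ is a continuous function of its three arguments. Taking $\psi=0$ and $\psi=r$ shows that $\mathcal{R}(0,0,0)$ and $\mathcal{R}(0,0,1)$ are the Ricci tensors of $g$ and $\hat g$ along $S$. Both are positive. Hence there are $\eta,\Lambda>0$ such that $\Ric(g^\psi)>0$ for $r\le\eta$, provided that
\begin{equation}\label{eq:psi}
\begin{gathered}
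|\psi|\le\eta,\qquad-\eta\le\psi'\le1,\qquad\psi''\le\eta,\\
\psi''\le-\Lambda\quad\text{wherever }\eta\le\psi'\le1-\eta.
\end{gathered}
\end{equation}

Fix a cutoff $\zeta$ equal to $1$ on $[0,\eta/2]$ and to $0$ near $\eta$. For small $\omega>0$, there is a smooth non-increasing function $\theta$, equal to $1$ near $0$ and to $0$ on $[\omega,\infty)$, with $\theta'\le-\Lambda$ wherever $\eta\le\theta\le1-\eta$. For $a\in[0,\omega]$, put
\[
\psi_a(r)=\zeta(r)\int_0^r\theta(a+s)\,ds .
\]
On $[0,\eta/2]$ we have $\psi_a'=\theta(a+r)$, and on $[\eta/2,\eta]$ the $C^2$-norm of $\psi_a$ is $O(\omega)$. So \eqref{eq:psi} holds if $\omega$ is small.

As $a$ decreases from $\omega$ to $0$, the metrics $g^{\psi_a}$ pass from $g$ to a metric equal to $\hat g$ near $S$. Their boundary metric is $h_0$, and their second fundamental form is $(1-\theta(a))\II+\theta(a)\widehat\II$. \qed

\subsection{Proof of Lemma \ref{lem:collar}}
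Put $\phi=\eps r^{1/3}$, and let $K\ge0$ be the curvature of $\sigma_{\xi,\delta\log r}$. With constants independent of $\eps$,
\[
B=\frac{\operatorname{id}+O(\delta)}{3r},\qquad B'=-\frac{\operatorname{id}+O(\delta)}{3r^2}.
\]
This gives the assertion about principal curvatures. For a unit vector $e$ tangent to $S$, formulas \eqref{eq:ricci} and \eqref{eq:adm} give
\begin{gather*}
\Ric(\partial_r,\partial_r)=\frac{4+O(\delta)}{9r^2},\qquad \Ric(e,e)=\frac K{\phi^2}+\frac{1+O(\delta)}{9r^2},\\
|\Ric(\partial_r,e)|\le\frac{C\delta\|\partial_s\sigma\|_{C^1}}{r\phi}\le\frac{C'\delta\sqrt K}{r\phi}.
\end{gather*}
For small $\delta$, the first two quantities are positive and their product exceeds the square of the third. So $\Ric>0$. \qed

\subsection{Proof of Lemma \ref{lem:area}}
Let $o\in\overline{B_r(x)}$ be at distance $a$ from $S$, and let $u\ge a$ be the restriction of $d_g(o,\cdot)$ to $S$. This function is semiconcave. At a point where it is differentiable, there is a unique minimizing geodesic $c$ from $o$, and
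\[
W:=\langle c',\nu\rangle=\sqrt{1-|\nabla u|^2}.
\]
By transversality and compactness, $W$ is bounded away from zero.

Apply \eqref{eq:second} with $\chi(s)=s/l$ at a point where $u$ is twice differentiable. The velocities of the end on $S$ are orthonormal for $\gamma-du\otimes du$, where $\gamma$ is the boundary metric. We get $\Delta u+W^{-2}\nabla^2u(\nabla u,\nabla u)\le2/u$, that is,
\begin{equation}\label{eq:div}
\operatorname{div}\Big(\frac{\nabla u}W\Big)\le\frac2{uW}.
\end{equation}
This also holds in the sense of distributions. Indeed, mollify $u$ in a chart. The left sides are then bounded above, by semiconcavity, and converge almost everywhere, so Fatou's lemma applies.

Let $T=3r$, and test \eqref{eq:div} with $(u^{-2}-T^{-2})_+$. Using $|\nabla u|^2=1-W^2$, we obtain
\begin{equation}\label{eq:first}
\int_{\{u<T\}}\frac{dA}{uW}\le T^2\int_{\{u<T\}}\frac{W}{u^3}\,dA .
\end{equation}

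Write the volume element in polar coordinates about $o$ as $J(t,\omega)\,dt\,d\omega$. Along minimizing geodesics, $J/t^2$ is non-increasing and at most $1$. The area formula for the map sending a direction to its exit point gives $W\,dA=J(u,\omega)\,d\omega$. Since $\int_0^uJ\,dt\ge uJ(u,\omega)/3$, it follows that
\[
\int_S\frac W{u^2}\,dA\le4\pi,\qquad\int_{\{u<T\}}uW\,dA\le3\vol B_T(o).
\]
Now $B_{2r}(x)\subset B_T(o)\subset B_{4r}(x)$. The Cauchy--Schwarz inequality, \eqref{eq:first}, and Bishop--Gromov therefore give
\[
A^2\le3\vol B_{4r}(x)\cdot\frac{4\pi T^2}a\le\frac{6912\pi r^2}{a}\vol B_r(x).
\]
This is the second inequality of the lemma.

Finally, every point of $B_r(x)$ lies on a minimizing normal geodesic of length at most $a$ that starts in $S\cap B_{2r}(x)$. Since $\Ric\ge0$ and $\II>0$, the normal exponential map has Jacobian at most $1$ along these geodesics. So $\vol B_r(x)\le aA$, and the first inequality follows. \qed

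\end{document}
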